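# T-duality and Penrose limits along charged null geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Abelian, non-abelian and Poisson–Lie T-duality are shown to commute with the Penrose limit along any null geodesic not tangent to the dualized directions, provided the dual background is magnified around the string to which the geodesic is mapped. If the geodesic carries charge, the Drinfeld double contracts to an oscillator algebra, and both limits are found in closed form. The dual limit is a plane wave exactly when the charge lies in the dual stabilizer algebra. In all other cases it is a regular non-relativistic string background. This resolves the Bianchi II counterexample to commutativity, in which the dual had been found to be singular everywhere.

## 1 Introduction

The Penrose limit replaces the neighbourhood of a null geodesic by a plane wave, on which the light-cone string equations are linear [1, 2]. T-duality, in its abelian, non-abelian [3] and Poisson–Lie [4] forms, relates backgrounds with equivalent classical string dynamics. It is natural to ask whether the solvable limit of one background determines a solvable limit of its duals.

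Güven [2] proved that abelian T-duality commutes with the Penrose limit. His Killing coordinate is a transverse Penrose coordinate, so the geodesic carries no momentum along it. The radial limits of $G_2$ cosmologies studied by Kunze [5] are of the same kind.

For non-abelian T-duality Kunze reached the opposite conclusion. Along a geodesic of a Bianchi II cosmology with non-zero Noether charge, one Killing vector becomes null in the limit and the dual metric is singular everywhere. She left the Poisson–Lie case open. A failure of commutativity was also anticipated in [6], and Penrose limits of non-abelian duals have since been computed case by case, for example in [7, 8].

Here the charged case is solved for Poisson–Lie T-duality with spectators, in any dimension and with an antisymmetric tensor field. A null geodesic is a point-like string, and its dual is in general extended. The dual of the Penrose limit turns out to be the limit of the dual background around this worldsheet. The precise statement is the theorem in section 2.

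Several ingredients are known:

- Abelian duality along a null direction leads to the non-relativistic string [9, 10], whose target is non-Riemannian in the sense of [11].
- The closest precedent is [12], where the non-relativistic limit of $AdS_5\times S^5$ was found to be abelian T-dual to a pp-wave.
- Point-like solutions of Poisson–Lie models were studied in [13, 14].
- Contractions to oscillator algebras occur in Penrose limits of WZW models and their $\lambda$-deformations [15, 16].

The limit and the dualities are now recalled. The signature is mostly plus, and $\partial_\pm=\partial_\tau\pm\partial_\sigma$. The $\sigma$-model and its first order form are

$$
\mathcal L=\tfrac12\,\partial_-X^T(G+B)\,\partial_+X,\qquad 
\mathcal L=P\cdot\dot X-\tfrac12\langle Z,\mathcal HZ\rangle,\qquad Z=X'+P. \tag{1}
$$

Here $Z\in TM\oplus T^*M$ and $\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X)$. The generalized metric $\mathcal H$ is the orthogonal involution whose $+1$ eigenspace is the graph $\{X+(G+B)X\}$. The first order form still makes sense when this eigenspace is not a graph, although there is then no metric $G$.

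In coordinates adapted to a null geodesic, the Penrose limit is the limit $\Omega\to0$ of

$$
\Omega^{-2}\varphi_\Omega^*(G+B), \tag{2}
$$

where $\varphi_\Omega(u,x,v)=(u,\Omega x,\Omega^2v)$.

Poisson–Lie T-duality will be used in the formulation of [17]. Let $\mathfrak d$ be a $2n$-dimensional Lie algebra with an invariant pairing of split signature, and $\mathcal D$ a connected group with this algebra. Let $S$ be the space of $D-n$ spectator coordinates $y$. The bundle $TS\oplus\mathfrak d\oplus T^*S$ carries the sum of the two pairings and the bracket

$$
[X+a+\alpha,\,Y+b+\beta]=[X,Y]+\big([a,b]+X(b)-Y(a)\big)+\big(L_X\beta-i_Yd\alpha+\langle da,b\rangle\big). \tag{3}
$$

For $\mathfrak d=0$ this is the Dorfman bracket. Let $\mathcal E(y)$ be an orthogonal involution of the bundle, with $D$-dimensional eigenspaces $V_\pm$ on which $\pm\langle\,,\rangle$ is Lorentzian.

Each Lagrangian (maximally isotropic) subalgebra $\mathfrak l\subset\mathfrak d$ gives a target $M=S\times L\backslash\mathcal D$. Locally there is a generalized frame $e\mapsto\hat e$, which maps the above bundle to $TM\oplus T^*M$ and preserves pairings and brackets (see the Appendix). For $a\in\mathfrak d$, the vector part $\rho(a)$ of $\hat a$ generates right multiplication. The background is defined by

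$$
\mathcal H\hat e=\widehat{\mathcal Ee}.
$$

All backgrounds with the same $\mathfrak d$ and $\mathcal E$ are called dual. Abelian and non-abelian T-duality along a freely acting isometry algebra $\mathfrak g$, with invariant $B$, correspond to $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$. The seed has $\mathfrak l=\mathfrak g^*$ and the dual has $\mathfrak l=\mathfrak g$.

The geodesics considered below are nowhere tangent to the fibres $L\backslash\mathcal D$. If the fibres are space-like, as in Bianchi and $G_2$ cosmologies, this includes every null geodesic.

## 2 Poisson–Lie T-duality and the charged Penrose limit

Let $\gamma=(y(u),m(u))$ be such a geodesic of the seed, with affine parameter $u$. Its momentum is a covector, so $P=\hat J$ with $J=j+p$, where $j\in\mathfrak d$ and $p\in T^*S$. The *charge* $j$ satisfies $\langle j,a\rangle=P(\rho(a))$. It lies in the stabilizer of $m$ and is therefore null.

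Write $\mathcal EJ=V+k+q$, with $V\in TS$, $k\in\mathfrak d$ and $q\in T^*S$. The geodesic Hamiltonian is $\frac12\langle J,\mathcal EJ\rangle$, and $\{\langle j,a\rangle,\langle j,b\rangle\}=-\langle j,[a,b]\rangle$. Hence

$$
\dot y=V,\quad \dot m=mk,\quad \dot p=-\tfrac12\langle J,(\partial_y\mathcal E)J\rangle,\quad \frac{dj}{du}=[j,k],\quad \langle J,\mathcal EJ\rangle=0. \tag{4}
$$

By assumption $V\neq0$. The charge vanishes either everywhere or nowhere on $\gamma$, and it is assumed that $j\neq0$.

**An adapted gauge.** A map $h:S\to\mathcal D$, with $\mathcal A=h^{-1}dh$, acts by

$$
X+a+\alpha\;\mapsto\;X+\mathrm{Ad}_h\big(a-\mathcal A(X)\big)+\alpha+\langle\mathcal A,\,a-\tfrac12\mathcal A(X)\rangle+i_X\beta , \tag{5}
$$

where the two-form $\beta$ is fixed up to a closed one. In every dual background this is a change of coordinates together with a gauge transformation of $B$ (see the Appendix). Thus (4) holds in every gauge.

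Let $(y_0,m_0)$ be the point $u=0$ of $\gamma$. Choose $z\in\mathfrak d$ with $\langle j,z\rangle=1$ at that point and $\langle z,z\rangle=0$. The transformation $h=e^{fz}$, with $f=0$ and $df=-p$ at $y_0$, sets $p=0$ there.

Take a hypersurface $S_0\subset S$ through $y_0$, transverse to $V$, with coordinates $y^i$ centred at $y_0$. At each nearby point of $S_0\times\{m_0\}$ start a null geodesic with the same charge $j$ and with $p_i=0$. Since $V$ is transverse, the implicit function theorem determines the remaining component of $p$ from the null condition. The projections of these geodesics provide coordinates $(u,y^i)$ on $S$ in which $V=\partial_u$.

Next apply (5) with $\partial_uh=hk$ and $h=1$ on $S_0$. This sets $k=0$, so $j$ is constant by (4). The null condition now reads $p_u=0$. Differentiating it with respect to $y^i$ gives

$$
\langle J,(\partial_i\mathcal E)J\rangle=-2\langle\partial_ip,\mathcal EJ\rangle=-2\partial_ip_u=0 .
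$$

Hence $\dot p_i=0$, and $p$ vanishes identically. Moreover $2q_u=\langle\mathcal EJ,\mathcal EJ\rangle=\langle j,j\rangle=0$. The closed form $\beta=-d\big(dy^i\int_0^uq_i\,du\big)$ therefore removes $q$, which leaves

$$
\mathcal E\,j=\partial_u . \tag{6}
$$

Like Penrose's coordinates, this gauge exists around a segment on which the congruence does not focus. If time is the only spectator, it exists along the whole geodesic.

**Contraction of the double.** Let $\mathfrak w\subset\mathfrak d$ be the orthogonal complement of $j$ and $z$. Split the bundle into

$$
F=\mathrm{span}(\partial_u,j),\qquad W=\mathrm{span}(\partial_i)\oplus\mathfrak w\oplus\mathrm{span}(dy^i),\qquad F^*=\mathrm{span}(du,z).
$$

Let $\Delta$ act on these three spaces as $1$, $\Omega$ and $\Omega^2$. It multiplies the pairing by $\Omega^2$. Define an algebra $\mathfrak d_\Omega$ and an involution $\mathcal E_\Omega$ by

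$$
[a,b]_\Omega=\Delta^{-1}[\Delta a,\Delta b],\qquad \mathcal E_\Omega(u,y^i)=\Delta^{-1}\mathcal E(u,\Omega y^i)\Delta .
$$

Then $\langle[a,b]_\Omega,c\rangle=\Omega^{-2}\langle[\Delta a,\Delta b],\Delta c\rangle$. This form is totally antisymmetric, so $j$ can occur in at most one argument. No component diverges as $\Omega\to0$. The only survivors have one argument $j$ and two in $\mathfrak w$. The limit $\mathfrak d_0$ is the oscillator algebra

$$
[j,a]_0=Na,\qquad [a,b]_0=\langle Na,b\rangle\,z,\qquad z\ \text{central}, \tag{7}
$$

where $\langle Na,b\rangle=\langle[j,a],b\rangle$ for $a,b\in\mathfrak w$. The skew map $N$ is extended by zero to the rest of $W$.

By (6), $\mathcal E$ preserves $F$, and hence also $F^\perp=F\oplus W$. It is therefore block triangular, and its off-diagonal blocks acquire factors $\Omega$ or $\Omega^2$ in $\mathcal E_\Omega$. The block on $F^*$ is dual to the one on $F$. Thus $\mathcal E_\Omega\to\mathcal E_0$, with

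$$
\mathcal E_0\,j=\partial_u,\qquad \mathcal E_0\,z=du,\qquad \mathcal E_0|_W=\mathcal E_W(u). \tag{8}
$$

Here $\mathcal E_W$ is the involution induced on $F^\perp/F$ at $y^i=0$. The vectors $J_\pm=\partial_u\pm j$ are null vectors of the Lorentzian spaces $V_\pm$. The $+1$ eigenspace of $\mathcal E_W$ is $W_+(u)=(V_+\cap J_+^\perp)/J_+$. It is positive definite and has dimension $d=D-2$.

**The limit of a dual background.** Take any background of the family. Choose a point $m$ of its fibre, with stabilizer $\mathfrak l_m$, and consider

$$
\Sigma_m:\quad(\tau,\sigma)\mapsto\big(u=\tau,\ y^i=0,\ m\,e^{\sigma j}\big). \tag{9}
$$

Its tangents $\partial_\pm X$ are the vector parts $X_\pm$ of $\hat J_\pm$. Wherever the background has a metric, they are null. Furthermore, the $V_+$ component of $[\hat J_-,\hat J_+]$ has vector part $\nabla^+_{X_-}X_+$, where $\nabla^+$ is the metric connection with torsion $dB$ [18, 17]. Since $[J_-,J_+]=0$, the map (9) solves the string equations and the Virasoro constraints. For the seed and $m=m_0$ it is $\gamma$.

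The subalgebras $\mathfrak l_\Omega=\Delta^{-1}\mathfrak l_m$ of $\mathfrak d_\Omega$ behave in one of two ways.

*(P) Point-like case, $j\in\mathfrak l_m$.* Here $\mathfrak l_m\subset j^\perp$, so $\mathfrak l_m=\mathbb Rj\oplus\Lambda$ with $\Lambda\subset\mathfrak w$ Lagrangian. This space is invariant under $\Delta$, and the limit is $\mathfrak l_0=\mathbb Rj\oplus\Lambda$.

*(S) Stretched case, $j\notin\mathfrak l_m$.* Here $\mathfrak l_m\cap j^\perp$ has dimension $n-1$ and projects isomorphically onto a Lagrangian $\Lambda\subset\mathfrak w$. The algebra $\mathfrak l_m$ is spanned by vectors $a+cj$ with $a\in\Lambda$, and one vector $z+b+c'j$ with $b\in\mathfrak w$. Correspondingly, $\mathfrak l_\Omega$ is spanned by $a+\Omega cj$ and $z+\Omega b+\Omega^2c'j$. The limit is $\mathfrak l_0=\Lambda\oplus\mathbb Rz$.

Let $t_a$ be a basis of a Lagrangian complement of $\Lambda$ in $\mathfrak w$, and let $x=(y^i,x^a)$. The fibre coordinates and rescalings are chosen as

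$$
\begin{aligned}
&\text{(P)}\quad m\,e^{x^at_a+vz}, &&\varphi_\Omega(u,x,v)=(u,\Omega x,\Omega^2v),\\
&\text{(S)}\quad m\,e^{x^at_a}e^{sj}, &&\varphi_\Omega(u,x,s)=(u,\Omega x,s).
\end{aligned} \tag{10}
$$

In both cases $\varphi_\Omega$ fixes $\Sigma_m$. Let $\mathcal H_\Omega$ be the generalized metric of (2). Equivalently, it is the conjugate of $\mathcal H$ by

$$
\Psi_\Omega(X+\alpha)=\varphi_\Omega^*X+\Omega^{-2}\varphi_\Omega^*\alpha ,
$$

a definition which does not require $G$ to exist.

The Appendix shows that $e\mapsto\Psi_\Omega(\widehat{\Delta e})$ is the generalized frame of $(\mathfrak d_\Omega,\mathfrak l_\Omega)$, and that it converges smoothly to the frame of $(\mathfrak d_0,\mathfrak l_0)$. Hence $\mathcal H_\Omega$ is the background built from $(\mathfrak d_\Omega,\mathfrak l_\Omega,\mathcal E_\Omega)$. By (8) it converges to the one built from $(\mathfrak d_0,\mathfrak l_0,\mathcal E_0)$.

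**The limits in closed form.** Identify $\mathrm{span}(\partial_i,t_a)$ with the constant vectors on $x$-space, and $\mathrm{span}(dy^i)\oplus\Lambda$ with the constant covectors. The space $W_+(u)$ is positive definite, so it contains no covector. It is therefore the graph of a matrix $E(u)$ with positive definite symmetric part. Passing to another dual background changes this identification by a constant element of $O(d,d)$.

In case (P), $N$ preserves $\Lambda$. Thus $N(X+\alpha)=AX+(CX-A^T\alpha)$ with $C$ antisymmetric. Let $\psi\in W$ have vector part $Ax$ and covector part $\frac12Cx$. The frame is

$$
\hat z=\partial_v,\qquad \hat a=a+\langle\psi,a\rangle\partial_v\quad(a\in W),\qquad \hat j=dv-\psi-\tfrac12\langle\psi,\psi\rangle\partial_v .
$$

Indeed, the pairings are correct, $\hat z$ is central, and $[\hat a,\hat b]=\langle Na,b\rangle\partial_v$. Total antisymmetry of the structure functions gives the remaining brackets. The stabilizer of the origin is $\mathfrak l_0$, so this is the required frame up to gauge.

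The $+1$ eigenspace is spanned by $du+\hat z$, $\partial_u+\hat j$ and the $\hat a$ with $a=X+EX$. Writing it as a graph gives

$$
\begin{aligned}
(G+B)\partial_v&=du,\\
(G+B)X&=EX-\big(\tfrac12X^TCx+x^TA^TEX\big)du,\\
(G+B)\partial_u&=dv+\big(EA-\tfrac12C\big)x-\big(x^TA^TEAx\big)du .
\end{aligned}
$$

With $\vartheta_\pm=\partial_\pm v-\frac12\partial_\pm x^TCx$, this is the plane wave

$$
2\mathcal L=\partial_-u\,\vartheta_++\partial_+u\,\vartheta_-+(\partial_-x-Ax\,\partial_-u)^TE(u)\,(\partial_+x+Ax\,\partial_+u). \tag{11}
$$

It is the ordinary Penrose limit along $\Sigma_m$. To see this, note that convergence to (11) implies that the original metric exists near $\Sigma_m$, and that $G(\partial_u,\cdot)=dv$ on it. Penrose's coordinates $(u',x',v')$ have the same property, so $v'-v$ vanishes to second order on the geodesic. Conjugated by $\varphi_\Omega$, the change of coordinates tends to $(u,\,T(u)x,\,v+x^TQ(u)x)$ with $T$ invertible. This diffeomorphism identifies the two limits.

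In case (S) the frame is

$$
\hat j=\partial_s,\qquad \hat z=ds,\qquad \hat a=e^{sN}a\quad(a\in W).
$$

Here $[\hat j,\hat a]=\partial_s\hat a$ and $[\hat a,\hat b]=\langle d\hat a,\hat b\rangle=\langle Na,b\rangle ds$, which reproduces (7). The stabilizer of the origin is again $\mathfrak l_0$.

By (8), the Hamiltonian is $u'P_s+s'P_u$ plus the transverse Hamiltonian of $e^{sN}\mathcal E_We^{-sN}$. Eliminating the transverse momenta from (1) gives

$$
\mathcal L=\lambda\,\partial_-(u+s)+\bar\lambda\,\partial_+(u-s)+\tfrac12\,\partial_-x^TE(u,s)\,\partial_+x , \tag{12}
$$

where $\lambda,\bar\lambda=\frac12(P_u\pm P_s)$ and

$$
E(u,s)=\big(O_{21}+O_{22}E(u)\big)\big(O_{11}+O_{12}E(u)\big)^{-1},\qquad O=e^{sN}. \tag{13}
$$

This is a non-relativistic string of Gomis–Ooguri type [9]. It has no space-time metric, since the $+1$ eigenspace contains the covector $du+ds$. It is nevertheless regular. The space $e^{sN}W_+$ is positive definite, so $E(u,s)$ is finite, with positive definite symmetric part, for every real $s$.

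Altogether the following has been proved.

**Theorem.** *Let $\gamma$ be a null geodesic of the seed with charge $j\ne0$, nowhere tangent to the fibres, and restrict it to a segment on which the gauge (6) exists. For every dual background and every base point $m$, the rescaled background $\mathcal H_\Omega$ converges with all derivatives on compact sets. The limit is the Poisson–Lie T-dual, under the contracted double (7), of the Penrose limit of the seed along $\gamma$.*

1. *If $j\in\mathfrak l_m$, the limit is the plane wave (11). It is the Penrose limit of the dual background along the null geodesic $\Sigma_m$.*
2. *If $j\notin\mathfrak l_m$, the limit is the regular non-relativistic background (12), obtained around the extended string $\Sigma_m$.*

The stabilizers $\mathfrak l_m$ are the conjugates of $\mathfrak l$. Therefore **a base point with a Lorentzian dual limit exists if and only if the adjoint orbit of the charge meets the dual subalgebra.**

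Both types of limit obey the same linear equation. In (11) fix $u=\tau$ and $P_v=1$. In (12) fix $u=\tau$ and $s=\sigma$. The $W$ component of $Z$ in the frame is then $Z_W=x'+P+\psi$ or $Z_W=e^{-\sigma N}(x'+P)$, respectively. The transverse Hamiltonian is $\frac12\langle Z_W,\mathcal E_WZ_W\rangle$, and in both cases Hamilton's equations give

$$
\partial_\tau Z_W=(\partial_\sigma+N)\,\mathcal E_W(\tau)\,Z_W . \tag{14}
$$

Fourier modes decouple, in spite of the explicit dependence of (12) on $s$.

The dilaton follows the limit as well. For unimodular $\mathfrak l$, the density $e^{-\phi}\sqrt{|G|}$ is the product of the invariant density on the fibre and a density $\nu(y)$ common to all duals [17]. After a constant rescaling it tends to $\nu(u,0)$ times the coordinate measure. The limiting dilaton is defined by

$$
e^{-\phi}\sqrt{\det\tfrac12(E+E^T)}=\nu(u,0), \tag{15}
$$

and is finite. The low energy field equations can be written in terms of $(\mathfrak d,\mathcal E,\nu)$ alone [17]. They are polynomial in the structure constants, $\mathcal E$, $\partial\ln\nu$ and their derivatives, and are preserved by a constant rescaling of the pairing. If the seed solves them, so do all the limits.

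For completeness, suppose that $j=0$. Solve the Hamilton–Jacobi equation $\langle dv,\mathcal E\,dv\rangle=0$ on $S$, with $dv=p$ along $\gamma$. Removing $k$ and $q$ as before gives $\mathcal E\,dv=\partial_u$. The argument then applies with $(dv,\partial_v)$ in place of $(j,z)$, with $v\to\Omega^2v$, and with $\Delta=\Omega$ on all of $\mathfrak d$. Every limit has the form (11) with $A=C=0$. For abelian $\mathfrak d$ this is the situation of [2] and of the radial limits in [5].

## 3 Examples

Consider first a $G_2$ cosmology and abelian duality along one Killing vector. Suppose that the geodesic has non-zero momentum in this direction. Then $j\in\mathfrak g^*$ does not lie in $\mathfrak g$, and $\mathfrak w=0$. The dual limit is (12) with

$$
E(u,s)=E_{\rm seed}(u).
$$

Its transverse fluctuations therefore see exactly the wave profile of the seed. In the radial case, by contrast, the dual is a plane wave whose profile is in general different [5]. The loss of a Lorentzian dual is thus caused by the charge, and occurs already for abelian isometries.

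Poisson–Lie T-duality can relate two ordinary Penrose limits along charged geodesics. Take $\mathfrak d=sl(2,\mathbb R)\oplus sl(2,\mathbb R)$, paired by the difference of the trace forms, with $[T_0,T_\pm]=\pm T_\pm$ and $\mathrm{tr}\,T_+T_-=1$. The seed belongs to the diagonal subalgebra. The dual belongs to the complementary subalgebra spanned by $(T_0,-T_0)$, $(T_+,0)$ and $(0,T_-)$.

Let $j=r(T_0,T_0)$ with $r\neq0$, and $z=r^{-1}(T_0,-T_0)$. A Weyl reflection in the second factor maps the dual subalgebra to

$$
\mathfrak l_m=\mathrm{span}\big\{(T_0,T_0),\,(T_+,0),\,(0,T_+)\big\},
$$

which contains $j$. Both limits are therefore plane waves.

For the seed choose $t_{1,2}=\frac12(T_\pm,-T_\pm)$. Then $A=\mathrm{diag}(r,-r)$ and $C=0$. For the dual, $\Lambda$ is spanned by $t_1$ and $(T_+,T_+)$. The duality exchanges $t_1$ with its dual covector, and gives $A=\mathrm{diag}(-r,-r)$.

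Any $E(u)$ can be obtained from a four-dimensional cosmology. Set $\mathcal E\partial_t=-dt$ and $\mathcal Ej=z$, and let $\mathcal E$ be an arbitrary time-dependent positive involution on $\mathfrak w$. Then $J=j-dt$ solves (4), and $\mathcal E_W$ is $\mathcal E|_{\mathfrak w}$ conjugated by $\mathrm{Ad}_{e^{uz}}$. Field equations are not imposed in this example.

For $E=\mathrm{diag}(e_1^2,e_2^2)$, the two-form in (11) is closed. The metric has the Brinkmann form

$$
ds^2=2\,du\,dV+\sum_ah_{aa}X_a^2\,du^2+\sum_adX_a^2,\qquad h_{aa}=\frac{\ddot e_a}{e_a}-r^2 .
$$

Since duality replaces $e_1$ by $1/e_1$, the dual profile is

$$
\tilde h_{11}=h_{11}-2\,\partial_u^2\ln e_1,\qquad \tilde h_{22}=h_{22},\qquad\text{where}\quad \ddot e_1=(h_{11}+r^2)\,e_1 . \tag{16}
$$

This is a Darboux transformation whose spectral parameter is set by the charge. The abelian radial rule of [5] for diagonal metrics has the same form with $r=0$. For $e_1=e_2=\cosh ru$ the seed limit is flat, while $\tilde h_{11}=-2r^2/\cosh^2ru$. Plane waves have also been obtained from flat space by non-abelian duality in [19].

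## 4 Non-abelian T-duality

Let $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$. For a geodesic starting at the identity, $j$ is the Noether charge $\mu\in\mathfrak g^*$. Since $\mathfrak g^*$ is an ideal, the orbit of $\mu\ne0$ never meets $\mathfrak g$. The absence of a dual metric found in [5] therefore holds for every group and every charged geodesic of the kind considered here. The theorem supplies the regular dual.

Choose $z\in\mathfrak g$, and let $t_a$ be a basis of $\ker\mu$. Then $A=0$ and $C=-\omega$, where $\omega_{ab}=\mu([t_a,t_b])$.

At the point $m=e^\chi$ of the dual fibre, with $\chi\in\mathfrak g^*$, the stabilizer is $\{a-[\chi,a]:a\in\mathfrak g\}$. Hence $\Lambda$ is the graph of $\kappa_{ab}=\chi([t_a,t_b])$. The dual string is the straight line $\chi+\sigma\mu$ in the adapted coordinates.

Suppose that time is the only spectator. The space $e^{sN}W_+$ consists of the vectors $X+(E-s\omega)X$. In the dual splitting these have covector part $X$ and vector part $(E-\kappa-s\omega)X$. Together with (15), this gives

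$$
\tilde E(u,s)=\big(E(u)-\kappa-s\omega\big)^{-1},\qquad \tilde\phi=\phi-\ln\det\big(E(u)-\kappa-s\omega\big). \tag{17}
$$

With more spectators, the inversion is replaced by the Buscher transformation of the block $\ker\mu$.

This explains the singularity of [5]. The gauging procedure [3] inverts an $n\times n$ matrix, which after the Penrose limit has a zero row and column in the direction $\partial_v$. The two gauge field components in this direction appear linearly in the action. They are the multipliers $\lambda,\bar\lambda$ of (12). The remaining block is the one in (17), and it is always invertible.

If $B=0$, the gauge function $h(u)$ is the trajectory of the geodesic in the group. Then $E(u)$ is the Gram matrix $g_{ab}(u)=G(\xi_a,\xi_b)|_\gamma$ of the Killing vectors with vanishing charge. For a Bianchi cosmology there are two of these. With $\theta=\kappa_{12}+s\,\omega_{12}$, the dual limit along *any* null geodesic is

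$$
\tilde E=\frac{1}{\det g+\theta^2}\begin{pmatrix}g_{22}&-g_{12}+\theta\\-g_{12}-\theta&g_{11}\end{pmatrix}. \tag{18}
$$

The counterexample of [5] is the Bianchi II metric

$$
ds^2=-dt^2+a_1^2(dx^1-x^3dx^2)^2+a_2^2(dx^2)^2+a_3^2(dx^3)^2,
$$

with the geodesic $x^1=x^2=0$, $x^3=\zeta(u)$. Here $du=a_3\,dt$ and $\dot\zeta=a_3^{-2}$. The Killing vectors with vanishing charge are $\partial_1$ and $\partial_2$. They commute, so $\theta=0$, and (18) gives the transverse metric

$$
a_1^{-2}\,d\tilde x_1^2+a_2^{-2}\,(d\tilde x_2+\zeta\,d\tilde x_1)^2 . \tag{19}
$$

This can be checked directly on the non-abelian dual given in [5],

$$
d\tilde s^2=-dt^2+\frac{d\chi_1^2}{a_1^2}+\frac{a_3^2\,d\chi_2^2+a_2^2\,d\chi_3^2}{a_2^2a_3^2+\chi_1^2},\qquad \tilde B_{23}=-\frac{\chi_1}{a_2^2a_3^2+\chi_1^2}.
$$

The dual string is $u=\tau$, $\chi_3=\sigma$, $\chi_1=\chi_2=0$. Expanding (1) to second order in $\chi_1$ and $\chi_2$ gives

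$$
2\mathcal L_2=a_1^{-2}\big(\dot\chi_1^2-\chi_1'^2\big)+a_2^{-2}\big[(\dot\chi_2-\dot\zeta\chi_1)^2-\chi_2'^2\big].
$$

The substitution $\chi_1=\tilde x_1$, $\chi_2=\tilde x_2+\zeta\tilde x_1$ turns this into the $\sigma$-model of (19), as the theorem requires.

The comparison in [5] was made instead with the Penrose limit of the dual along a geodesic in the $\chi_1$ direction. That geodesic has its own non-zero charge, in the centre of $\mathfrak g$. By the theorem, its plane wave is dual to the limit of the Bianchi II metric around a string stretched along $x^1$. The two plane waves compared in [5] thus belong to different string solutions, and each has a regular dual.

An example with $\omega\neq0$ is the round Bianchi IX space $\mathbb R\times S^3$ of unit radius, with $u=t$. Here $g_{ab}=\delta_{ab}$ and $\omega=2\epsilon$, where $\epsilon_{12}=1$. At $\chi=0$,

$$
\tilde E=\frac{1+2s\,\epsilon}{1+4s^2}.
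$$

For a mode $Z_W=(X+\alpha)e^{i\ell\sigma}$, equation (14) reduces to $\ddot\alpha+2\epsilon\dot\alpha+\ell^2\alpha=0$. The frequencies are $\sqrt{1+\ell^2}\pm1$.

The same calculation applies to a great circle of the maximal $S^3\subset S^5$ in $AdS_5\times S^5$. The six other transverse directions are spectators and keep their frequencies $\sqrt{1+\ell^2}$. These are the bosonic frequencies of the BMN plane wave [20], with one plane described in a rotating frame. In the $SU(2)$ dual of $AdS_5\times S^5$ [21], they are therefore carried by a string stretched along the radial dual direction.

## 5 Conclusions

The Penrose limit commutes with abelian, non-abelian and Poisson–Lie T-duality when it is taken around dual string solutions. For a charged geodesic, all the dual limits are determined by one curve $\mathcal E_W(u)$ and one constant matrix $N$, and they share the linear equation (14).

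The charge decides the geometry of the dual limit. For abelian and non-abelian duality, a non-zero charge always leads to a non-relativistic background, given by (17). For Poisson–Lie duality the dual limit can be an ordinary plane wave, and this happens precisely when the charge lies in the dual stabilizer.

The results are classical and local, and concern the NS–NS fields. Geodesics tangent to the fibres, dualities with isotropy, Ramond–Ramond fields and the periodicities of closed strings have not been treated.

## Appendix: The generalized frame

Let $U\subset\mathbb R^n$ be star-shaped about the origin. Let $g:U\to\mathcal D$ be one of the products of exponentials in (10), and put $\Theta=g^{-1}dg$. The map $mg$ is a local diffeomorphism exactly where

$$
\mathfrak d=\Theta(TU)\oplus\mathrm{Ad}_{g^{-1}}\mathfrak l_m . \tag{A1}
$$

The component of $a$ in the first summand is $\Theta(\rho(a))$.

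The bundle $U\times\mathfrak d$ is an exact Courant algebroid whose constant sections have the bracket of $\mathfrak d$ [22, 17]. Explicitly, let $\varsigma$ be any isotropic right inverse of $\rho$. Then the map $\varsigma(X)+\rho^T\alpha\mapsto X+\alpha$ preserves the pairing. It carries the bracket to the Dorfman bracket twisted by the closed three-form $\langle[\varsigma X,\varsigma Y],\varsigma Z\rangle$.

Choose

$$
\varsigma(X)=\Theta(X)-\tfrac12\rho^T\langle\Theta(X),\Theta\rangle ,
$$

and remove the twist with the two-form obtained by radial integration in the Poincaré lemma. This defines $\hat a$. The frame is extended by the identity on $TS\oplus T^*S$. Four properties were used in section 2.

*Scaling.* The map $\Delta:\mathfrak d_\Omega\to\mathfrak d$ is an isomorphism. It takes $\mathfrak l_\Omega$ to $\mathfrak l_m$ and $g$ to $g\circ\varphi_\Omega$, and multiplies the pairing by $\Omega^2$. In the above construction, multiplying the pairing by a constant leaves the vector parts unchanged and multiplies the one-form parts by that constant. Radial integration commutes with the linear map $\varphi_\Omega$. Hence the frame of $(\mathfrak d_\Omega,\mathfrak l_\Omega)$ is $e\mapsto\Psi_\Omega(\widehat{\Delta e})$.

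*Convergence.* Both $\Theta$ and $\mathrm{Ad}_g$ are entire functions of the coordinates and the structure constants. The other operations are the projection (A1), differentiation, and integration along rays. The frame therefore depends smoothly on the coordinates and on $\Omega$ wherever (A1) holds.

Condition (A1) says that the image of $dg\,g^{-1}$ is complementary to the subalgebra. At $\Omega=0$, in case (P), this image is $\mathrm{span}(t_a,z)$. In case (S),

$$
dg\,g^{-1}\equiv t_a\,dx^a+(j-x^aNt_a)\,ds\pmod z .
$$

Both images are complementary to $\mathfrak l_0$ for all values of the coordinates. On any given ball, (A1) therefore holds for small $\Omega$, and the frames converge with all derivatives.

*Uniqueness.* A transitive action is locally fixed by its stabilizer, up to a diffeomorphism. Two frames with the same vector parts differ by $X+\alpha\mapsto X+\alpha+i_X\beta$ for a two-form $\beta$. Since both preserve brackets, $d\beta=0$.

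*Gauge transformations.* Join $h$ to the identity by a path $h_t$, and let $\varepsilon_t=(\partial_th_t)h_t^{-1}$. Then $\partial_t\mathcal A=\mathrm{Ad}_{h_t^{-1}}d\varepsilon_t$. Differentiation shows that (5) solves $\partial_te=[\varepsilon_t,e]$, with

$$
i_X\partial_t\beta=\tfrac12\langle\mathcal A,\partial_t\mathcal A(X)\rangle-\tfrac12\langle\partial_t\mathcal A,\mathcal A(X)\rangle .
$$

The frame preserves brackets, so on $M$ this is the flow of the Dorfman derivative along $\hat\varepsilon_t$. Such a flow is a diffeomorphism combined with a gauge transformation of $B$.
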